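\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Nm}{\mathrm N}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Products of two primes in almost all ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all of the $h$ ideal classes of an imaginary quadratic field of discriminant $-D$ contain a product of exactly two prime ideals of norm at most $h\log D\,(\log\log D)^{9+\varepsilon}$. This is optimal up to the power of $\log\log D$. The proof uses the recently obtained zero-free half-plane for Hecke $L$-functions.
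\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K$ be an imaginary quadratic field of discriminant $-D$ and class number $h$. If prime ideals fell into ideal classes at random, nearly every class would be hit once the primes outnumbered the classes by a large factor. This suggests the following.

\begin{conjecture}\label{conj}
Write $X=Ah\log D$. The proportion of ideal classes of $K$ containing no prime ideal of norm at most $X$ tends to zero as $A\to\infty$, uniformly in $D$.
\end{conjecture}

In other words, almost all reduced binary quadratic forms of discriminant $-D$ should represent a prime $p\le X$. Under the Generalized Riemann Hypothesis (GRH), Sardari~\cite{Sa1} proved this for $A\ge(\log D)^{1+\varepsilon}$, and he saved a factor $\log D$ by assuming also a form of the pair correlation conjecture. In~\cite{Sa2} he showed that a positive proportion of the classes are hit when $A=1$, provided that a positive proportion of the primes of size $X$ split in $K$.

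For almost all classes of a given field, the unconditional results are much weaker, even if several prime factors are allowed. Zaman~\cite{Za} showed that a reduced form with leading coefficient $a$ represents an integer $\ll (D/a)^{1+\varepsilon}$ with $O_\varepsilon(1)$ prime factors. For a typical form this bound is $D^{1/2+\varepsilon}$.

More is known about the analogous question for almost all short intervals near $x$, where the conjectural threshold for the length is $\log x$. Friedlander~\cite{Fr} reached this threshold for numbers with boundedly many prime factors, and Matom\"aki~\cite{Ma} for numbers with at most two. Products of \emph{exactly} two primes are subject to the parity problem. Ter\"av\"ainen~\cite{Te} found them in almost all intervals of length $(\log x)^{3.51}$, and Matom\"aki and Ter\"av\"ainen~\cite{MT} lowered the exponent to $2.1$. For narrow sectors of Gaussian integers, J\"arviniemi and Ter\"av\"ainen~\cite{JT} have the exponent $15.1$.

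We obtain the best possible exponent $1+o(1)$ for products of exactly two primes in ideal classes. We use the following case of the quasi-Riemann hypothesis. A zero-free half-plane was obtained by OpenAI~\cite{OAI} for Dirichlet characters and finite-order Hecke characters of $\mathbb Q(\sqrt{-3})$, and extended to general number fields by Liu~\cite{Liu}.

\begin{theorem}[\cite{OAI,Liu}]\label{thm:zero}
There is an absolute constant $0<\delta\le\frac12$ such that $L(s,\chi)\ne0$ for $\Re s>1-\delta$, for every character $\chi$ of the class group of an imaginary quadratic field.
\end{theorem}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $D$ be large, let $1\le A\le\log D$, and put
\[
X=Ah\log D,\qquad P=(\log D)^{10/\delta}.
\]
For an ideal class $\mc C$, let $R(\mc C)$ be the number of pairs $(\mf p,\mf m)$ of split prime ideals with
\[
\mf p\mf m\in\mc C,\qquad P<\Nm\mf p\le 2P,\qquad \frac X{4P}<\Nm\mf m\le\frac X{2P}.
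\]
The mean $\overline R$ of $R$ is $\asymp A/\log\log D$, and for $0<\varepsilon<1$ we have
\[
\#\{\mc C:|R(\mc C)-\overline R|>\varepsilon\overline R\}\ll\frac h{\varepsilon^2}\bigg(\frac{(\log\log D)^9}{A}\bigg)^{1/2}.
\]
In particular, if $A/(\log\log D)^9\to\infty$, then almost all reduced forms of discriminant $-D$ represent a product of two distinct primes of size at most $X$.
\end{theorem}

With one more prime factor we reach every class.

\begin{corollary}\label{cor}
For large $D$, every positive definite form of fundamental discriminant $-D$ represents a product of three distinct primes of size
\[
\ll h^2(\log D)^2(\log\log D)^9.
\]
\end{corollary}

There are $\ll X\log\log X/\log X$ products of two prime ideals with norm at most $X$, so they cannot meet half of the classes unless $A\gg1/\log\log D$. Only the power of $\log\log D$ in the range of Theorem~\ref{thm:main} can therefore be improved, and we have not tried to optimize it. For a typical reduced form, the variables in the representation have size at most $(\log D)^{1/2+o(1)}$. Conjecture~\ref{conj} itself remains open.

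As \cite{OAI,Liu} are recent preprints, we point out that Theorem~\ref{thm:zero} is used only in Lemma~\ref{lem:primes}, and only for the field $K$. Our proofs apply to any $K$ satisfying its conclusion for some $\delta$, with constants depending only on $\delta$. To our knowledge, Theorem~\ref{thm:main} is new even under GRH.

As in the work of Matom\"aki and Radziwi\l\l~\cite{MR} and in \cite{Te,MT}, one of our two primes is very small. However, we do not expand the variance in characters. After Cauchy--Schwarz, we have a sum over two small primes $\mf p,\mf p'$ and a sifted ideal $\mf m$, and we sort its terms by the class of $\mf p\mf p'\mf m$. This attaches to each class a sparse graph on the small primes, and it suffices to show that most of these graphs are expanders. The reduction is in the spirit of Garland's method~\cite{Ga}.

The graphs have only $(\log D)^{O(1)}$ vertices, so traces of order $\log\log D$ control their spectra; compare the use of traces for a divisibility graph by Helfgott and Radziwi\l\l~\cite{HR}. Duke's theorem~\cite{Du} and Brun's sieve show that these traces agree on average with those of a random model. (Duke's theorem is also combined with a sieve in~\cite{Sa2}.) We treat the model by matrix concentration and Young's large sieve for rationals~\cite{Yo}. Retaining the sieve condition on $\mf m$ throughout is what avoids the loss of a factor $\log D$.

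\subsection{Notation and conventions}
We take $D$ large, and write $\LL=\log\log D$ and $\chi_D=(\frac{-D}{\cdot})$. Implied constants depend at most on $\delta$ unless a subscript says otherwise. The divisor function is $d(\cdot)$. An ideal is \emph{primitive} if no rational integer $>1$ divides it. Functions on the class group are also regarded as functions of ideals.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a random scalar or matrix $M$, we put $\|M\|_k=(\EE\|M\|^k)^{1/k}$.

For a lattice $\Lambda\subset\mathbb C$ of covolume $1$ and a parameter $L\ge1$, let
\[
V=V(\Lambda)=\{v\in\Lambda\text{ primitive}:L/4\le|v|^2\le16L\}/\{\pm1\}.
\]

\section{Standard lemmas}

\begin{lemma}\label{lem:primes}
For every class group character $\chi$ and $x\ge2$,
\[
\sum_{\substack{\Nm\mf p\le x\\ \mf p\text{ split}}}\chi(\mf p)\log\Nm\mf p=\one_{\chi=1}\,x+O\big(x^{1-\delta}\log^2(Dx)\big).
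\]
Moreover, $\LL^{-1}\ll h/\sqrt D\ll\LL$.
\end{lemma}
\begin{proof}
Insert Theorem~\ref{thm:zero} into the explicit formula truncated at height $x$ \cite[Chapter 5]{IK}. Ramified primes, inert primes and higher prime powers are absorbed by the error term. The case $\chi=1$, the prime number theorem and partial summation give
\[
\log L(1,\chi_D)=\sum_{p\le(\log D)^{10/\delta}}\frac{\chi_D(p)}p+O(1).
\]
Now use Mertens' theorem and $h=\pi^{-1}\sqrt D\,L(1,\chi_D)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
A sublattice of $\Lambda$ of index $m$ contains $\ll1+L/m$ elements of $V$, and at most one if $m>16L$. The lattices with $V\ne\emptyset$ lie in a compact set depending on $L$.
\end{lemma}
\begin{proof}
Two distinct elements of $V$ in the sublattice are not parallel, so they span a triangle of area between $m/2$ and $8L$. If we order the elements by direction, consecutive ones span disjoint triangles in a disc of area $16\pi L$. This proves the first assertion. If $v\in V$ and $u\ne\pm v$ is primitive, then $|u||v|\ge1$. Thus the shortest vector of $\Lambda$ has length $\gg L^{-1/2}$.
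\end{proof}

\begin{lemma}\label{lem:divisor}
For an integer $y\ne0$ and $Z\ge|y|\sqrt D$,
\[
\sum_{|x|\le Z}d(x^2+Dy^2)^4\ll|y|Z(\log Z)^{O(1)}.
\]
\end{lemma}
\begin{proof}
Every $m\ge1$ has a divisor $e\le m^{1/4}$ with $d(m)\ll d(e)^{O(1)}$; see \cite{La}. As $-D$ is fundamental, $x^2\equiv-Dy^2\pmod e$ has $\ll|y|d(e)$ solutions. The sum is therefore $\ll|y|Z\sum_{e\le Z}d(e)^{O(1)}/e$.
\end{proof}

\begin{lemma}\label{lem:rosenthal}
Let $Y_i$ be finitely many independent real symmetric $n\times n$ random matrices of mean zero, and let $k\ge\max(2,\log n)$. Then
\[
\Big\|\sum_iY_i\Big\|_k\ll\sqrt k\,\Big\|\sum_i\EE Y_i^2\Big\|^{1/2}+k\Big(\EE\max_i\|Y_i\|^k\Big)^{1/k}.
\]
In particular, independent random variables $W_i\in[0,b]$ satisfy
\begin{equation}\label{eq:scalar}
\Big\|\sum_iW_i\Big\|_k\ll\sum_i\EE W_i+kb.
\end{equation}
\end{lemma}
\begin{proof}
After symmetrization, this is \cite[Theorem A.1]{CGT}.
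\end{proof}

\subsection{The large sieve for rationals}

\begin{lemma}\label{lem:young}
Let $Q,N\ge1$, and let $c_{a,b}$ be complex numbers indexed by coprime positive integers with $ab\le N$. Then, with $\psi$ running over primitive characters,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\Big|\sum_{a,b}c_{a,b}\psi(a)\overline{\psi}(b)\Big|^2\ll_\varepsilon(QN)^\varepsilon(Q^2+N)\sum_{a,b}|c_{a,b}|^2.
\]
\end{lemma}
\begin{proof}
This follows from the main theorem of \cite{Yo}. That theorem includes an integration over twists $(a/b)^{it}$, which Sobolev's inequality on a bounded interval removes at the cost of a factor $\log 2N$.
\end{proof}

\section{Setup}

\subsection{The primes and the sieve}
Put
\[
U=\frac X{4P},\qquad H=\frac X{2\sqrt D},\qquad L=PH.
\]
By Lemma~\ref{lem:primes}, $\LL^{-1}\log D\ll H\ll\LL\log^2D$. As $P\ge(\log D)^{20}$, we have $H\le P^{1/8}$. Hence $16L<P^2$ and $\#V\ll L\le P^{9/8}$.

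Let $\mc M$ be the set of split prime ideals with norm in $(U,2U]$. We choose a set $\mc P$ containing exactly one prime ideal above each split prime $p\in(P,2P]$, in such a way that
\begin{equation}\label{eq:charsum}
\sum_{\mf p\in\mc P,\ \Nm\mf p\le x}\chi(\mf p)\ll P^{1-\delta}\log^2D\qquad(\chi\ne1,\ x\le2P).
\end{equation}
To see that this is possible, make the choices independently at random. The expectation of each sum satisfies \eqref{eq:charsum} by Lemma~\ref{lem:primes}. By Hoeffding's inequality, a deviation exceeding $\sqrt P\log D$ has probability $\ll\exp(-c\log^2D)$, and there are only $O(hP)$ sums.

We index $\mc P$ by the norms $p=\Nm\mf p$, and write $n=\#\mc P$ and $u_p=1/(p+1)$. Let $r(\mc C)$ count the pairs $(\mf p,\mf m)\in\mc P\times\mc M$ with $\mf p\mf m\in\mc C$, and let $\overline r$ be its mean. By Lemma~\ref{lem:primes},
\[
n\asymp\frac P\LL,\qquad\#\mc M\asymp\frac U{\log D},\qquad\overline r=\frac{n\,\#\mc M}h\asymp\frac A\LL.
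\]
Since $R(\mc C)=r(\mc C)+r(\mc C^{-1})$, it suffices to prove Theorem~\ref{thm:main} with $r$ in place of $R$.

Let $\eta>0$ and $B\ge1$ be the absolute constants of Proposition~\ref{prop:duke} below. Let $k\asymp\LL$ be the least even integer with $k\ge\log P$, and put
\[
J=20k^2,\qquad z_0=\exp(50k^3),\qquad z=D^{\eta/(10BJ)}.
\]
The letter $\ell$ will always denote a split rational prime in $(z_0,z]$, with $(\ell)=\mf l\,\overline{\mf l}$. Set $\theta(\mf n)=1$ if no $\ell$ divides $\Nm\mf n$, and $\theta(\mf n)=0$ otherwise. By Lemma~\ref{lem:primes},
\begin{equation}\label{eq:rho}
\rho:=\prod_\ell\Big(1-\frac2{\ell+1}\Big)\asymp\frac{\log z_0}{\log z}\asymp\frac{\LL^5}{\log D},\qquad\LL^4\ll\rho H\ll A\LL^6.
\end{equation}

\subsection{The matrix attached to a class}
A \emph{weight} is a smooth function $\omega\ge0$ supported in $[\frac14,16]$ whose derivatives of orders $0,\dots,2B$ are bounded by $1$. Given a weight, write $\omega_v=\omega(|v|^2/L)$.

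A \emph{configuration} consists of a lattice $\Lambda$ of covolume $1$, a sublattice $\Lambda_p$ of index $p$ for each $p\in\mc P$, and numbers $\theta_v\in\{0,1\}$ for $v\in V$. We attach to it the real symmetric $\mc P\times\mc P$ matrix $M$ with zero diagonal and
\begin{equation}\label{eq:M}
M(p,p')=\sum_{v\in V}\omega_v\big(\theta_v\one_{v\in\Lambda_p\cap\Lambda_{p'}}-\rho u_pu_{p'}\big)\qquad(p\ne p').
\end{equation}

Each ideal class $\mc W$ gives a configuration, as follows. Choose $\mf w\in\mc W^{-1}$, and let $\Lambda=\Lambda_{\mc W}$ be the lattice $\mf w\subset\mathbb C$ rescaled to covolume $1$. The map $\gamma\mapsto\gamma\mf w^{-1}$ on $\mf w$ identifies the nonzero vectors $v\in\Lambda$, up to sign, with the integral ideals $\mf n_v\in\mc W$. We have
\[
\Nm\mf n_v=\frac{\sqrt D}2|v|^2=P^2U\cdot\frac{|v|^2}L.
\]
Primitive vectors correspond to primitive ideals, and $\mf q\mid\mf n_v$ if and only if $v\in\mf q\Lambda$. We take $\Lambda_p=\mf p\Lambda$ and $\theta_v=\theta(\mf n_v)$, and call the resulting matrix $M_{\mc W}$.

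Theorem~\ref{thm:main} reduces to the estimate
\begin{equation}\label{eq:key}
\Big(\frac1h\sum_{\mc W}\|M_{\mc W}\|^k\Big)^{1/k}\ll(\LL\rho H)^{1/2},
\end{equation}
uniformly over weights. We make this reduction now.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given \eqref{eq:key}]
Let $\mc E$ be the set of classes with $|r-\overline r|>\varepsilon\overline r$, and write $\#\mc E=\beta h$. We may assume $\beta\ge1/\log D$, so that $\beta^{-1/k}\ll1$. Let $b$ be the function $\one_{\mc E}\operatorname{sgn}(r-\overline r)$ minus its mean. Then $|b|\le2$, $\sum_{\mc C}b(\mc C)^2\le\beta h$, and
\[
\sum_{\mf m\in\mc M}\sum_{\mf p\in\mc P}b(\mf p\mf m)=\sum_{\mc C\in\mc E}|r(\mc C)-\overline r|\ge\varepsilon\beta n\,\#\mc M.
\]
Fix a smooth $\Phi$ with $\one_{[1,2]}\le\Phi\le\one_{[1/2,3]}$. Each $\mf m\in\mc M$ is primitive and has $\theta(\mf m)=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
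\varepsilon^2\beta^2n^2\,\#\mc M\le\Sigma:=\sum_{\mf m\text{ primitive}}\theta(\mf m)\Phi\Big(\frac{\Nm\mf m}U\Big)\Big(\sum_{\mf p\in\mc P}b(\mf p\mf m)\Big)^2.
\end{equation}

Expand the square. There are $\ll x\log 2x$ ideals of norm at most $x$, so the terms with $\mf p=\mf p'$, or with $\overline{\mf p}$ or $\overline{\mf p'}$ dividing $\mf m$, contribute $O(nU\log D)$. The other terms are exactly those with $p\ne p'$ and $\mf n=\mf p\mf p'\mf m$ primitive. For these $\theta(\mf m)=\theta(\mf n)$, and if $\mc W$ is the class of $\mf n$ then
\[
b(\mf p\mf m)\,b(\mf p'\mf m)=b(\mc W\mf p'^{-1})\,b(\mc W\mf p^{-1}).
\]
To separate the variables, fix a smooth $\Psi$ with $\one_{[1/2,12]}\le\Psi\le\one_{[1/4,16]}$. By Mellin inversion there is a Schwartz function $\phi$ such that
\[
\Phi\Big(\frac{\Nm\mf n}{pp'U}\Big)=\int_\RR\phi(t)\Psi(y)y^{-it}\Big(\frac{pp'}{P^2}\Big)^{it}dt,\qquad y=\frac{\Nm\mf n}{P^2U}.
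\]
The function $\Psi(y)y^{-it}$ is a fixed linear combination of $\Psi(y)$, $\Psi(y)(1+\cos(t\log y))$ and $\Psi(y)(1+\sin(t\log y))$. Each of these is $O((1+|t|)^{2B})$ times a weight. Hence
\[
\Sigma\ll nU\log D+\sup_{t,\omega}\frac{|\Sigma(t,\omega)|}{(1+|t|)^2},
\]
where, with $\alpha_{\mc W}(p)=b(\mc W\mf p^{-1})(p/P)^{it}$,
\[
\Sigma(t,\omega)=\sum_{\mc W}\sum_{p\ne p'}\alpha_{\mc W}(p)\alpha_{\mc W}(p')\sum_{v\in V(\Lambda_{\mc W})}\omega_v\theta_v\one_{v\in\Lambda_p\cap\Lambda_{p'}}.
\]
By \eqref{eq:M} and the bound $\#V\ll L$,
\[
\Sigma(t,\omega)\ll\sum_{\mc W}\|M_{\mc W}\|\,|\alpha_{\mc W}|^2+L\sum_{\mc W}\Big|\sum_pu_p\alpha_{\mc W}(p)\Big|^2+\frac{Lh}P.
\]
By H\"older's inequality and \eqref{eq:key}, the first term is
\[
\sum_{\mf p\in\mc P}\sum_{\mc W}\|M_{\mc W}\|\,b(\mc W\mf p^{-1})^2\ll nh\beta^{1-1/k}(\LL\rho H)^{1/2}\ll nh\beta(\LL\rho H)^{1/2}.
\]
As $b$ has mean zero, Parseval's identity, \eqref{eq:charsum} and partial summation bound the other two terms by $O(Lh(1+|t|)^2P^{-2\delta}\log^4D)$. Recall that $P^{2\delta}=(\log D)^{20}$. Dividing \eqref{eq:cs} by $n^2\#\mc M=nh\overline r$, we obtain
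\[
\varepsilon^2\beta^2\ll\beta\,\frac{(\LL\rho H)^{1/2}}{\overline r}+(\log D)^{-10}\ll\beta\,\LL^{9/2}A^{-1/2},
\]
where we used \eqref{eq:rho}, $A\le\log D$ and $\beta\ge1/\log D$. This is the required bound for $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\pi$ be the number of primes in $[x,2x]$ and $\pi_D$ the number of those that split. Let $\mc S$ be the set of classes whose forms represent a prime in $[x,2x]$. The main theorem of \cite{Sa2} states that
\[
\Big(\frac{\pi_D}\pi\Big)^2\ll\frac{\#\mc S}h\Big(1+\frac h\pi\Big).
\]
For $x=h\log D$, Lemma~\ref{lem:primes} then gives $\#\mc S\gg h$. Apply Theorem~\ref{thm:main} with $\varepsilon=\frac12$ and $A=C\LL^9$, where $C$ is so large that fewer than $\#\mc S$ classes have $R=0$. For every class $\mc C$, some class in $\mc C\mc S^{-1}$ then has $R>0$. The three resulting primes lie in disjoint ranges, and their product is at most $2xX$.
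\end{proof}

The rest of the paper is devoted to \eqref{eq:key}. We fix a weight $\omega$.

\section{Traces on average}

\subsection{Equidistribution of Heegner points}
For squarefree $q$, the curve $Y_0(q)=\Gamma_0(q)\backslash\mathbb H$ parametrizes lattices $\Lambda$ of covolume $1$ together with a sublattice of index $q$, up to rotation. The point $\tau$ corresponds to the rescaled pair $(\ZZ+\tau\ZZ,\ZZ+q\tau\ZZ)$. Giving the sublattice amounts to giving a sublattice of index $p$ for each $p\mid q$. Under the invariant probability measure on $Y_0(q)$, the lattice has the invariant distribution $d\Lambda$ on $Y_0(1)$, and given $\Lambda$ these sublattices are independent and uniform.

We need Duke's theorem~\cite{Du} with polynomial dependence on the level. The argument is well known (compare \cite{DFI,LMY}), and we include it to obtain the form we use. Here $\Delta$ is the nonnegative Laplacian.

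\begin{proposition}\label{prop:duke}
There are absolute constants $\eta>0$ and $B\in\mathbb N$ with the following property. Let $\mf q$ be a product of split prime ideals whose norm $q$ is squarefree, and let $\tau_{\mc W}=(\Lambda_{\mc W},\mf q\Lambda_{\mc W})\in Y_0(q)$. For smooth compactly supported $F$ on $Y_0(q)$,
\[
\frac1h\sum_{\mc W}F(\tau_{\mc W})=\int_{Y_0(q)}F+O\big(q^BD^{-\eta}\sup|(1+\Delta)^BF|\big),
\]
where the integral is against the invariant probability measure.
\end{proposition}
\begin{proof}
Write $W(f)=h^{-1}\sum_{\mc W}f(\tau_{\mc W})$. If $eq_1\mid q$, the map $\tau\mapsto e\tau$ from $Y_0(q)$ to $Y_0(q_1)$ sends $(\mf w,\mf q\mf w)$ to $(\mf e\mf w,\mf q_1\mf e\mf w)$, where $\mf e$ and $\mf q_1$ are the divisors of $\mf q$ of norms $e$ and $q_1$. As $\mf w$ runs over the classes, so does $\mf e\mf w$. Thus $W(f(e\,\cdot))=W(f)$ for every function $f$ on $Y_0(q_1)$.

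Let $f$ be an $L^2$-normalized Hecke--Maass newform of level $q_1\mid q$ and Laplace eigenvalue $\lambda$. All primes dividing $q_1$ split. Waldspurger's formula~\cite{Wa}, in the explicit form of \cite{Zh,CST}, gives
\[
|W(f)|^2\ll\big(q(1+\lambda)\big)^{O(1)}\frac{\sqrt D}{h^2}\,\frac{|L(\frac12,f)L(\frac12,f\otimes\chi_D)|}{L(1,\operatorname{Ad}f)}.
\]
By \cite[Theorem 1.1]{MV}, an automorphic representation of $\mathrm{GL}_2$ over $\mathbb Q$ with analytic conductor $C$ has central value $\ll C^{1/4-c}$, for an absolute $c>0$. For $f\otimes\chi_D$ we have $C\ll qD^2(1+\lambda)$. Also $L(1,\operatorname{Ad}f)\gg(q(1+\lambda))^{-1}$ by \cite{HL}. With Lemma~\ref{lem:primes}, this gives
\begin{equation}\label{eq:weyl}
W(f)\ll\big(q(1+\lambda)\big)^{O(1)}D^{-\eta}
\end{equation}
for some absolute $\eta>0$.

Let $a_f(p)$ be the Hecke eigenvalues of $f$. The Gram matrix of the forms $f(e\,\cdot)$ with $e\mid q/q_1$ is the tensor product over $p\mid q/q_1$ of the matrices
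\[
\begin{pmatrix}1&c_p\\c_p&1\end{pmatrix},\qquad c_p=\frac{a_f(p)\sqrt p}{p+1};
\]
compare \cite[Lemma 2.4]{ILS}. The bound $|a_f(p)|\le p^{7/64}+p^{-7/64}$ of Kim and Sarnak~\cite{Ki} gives $|c_p|\le0.95$. So the least eigenvalue of the Gram matrix is at least $q^{-5}$, and \eqref{eq:weyl} holds for every unit vector in the span of these forms. It therefore holds for an orthonormal eigenbasis of the cusp forms of level $q$.

On $\Re s=\frac12$, the Eisenstein series attached to each cusp of $\Gamma_0(q)$ is a linear combination of the level one series $E(e\tau,s)$, $e\mid q$, with coefficients $\ll q^{O(1)}$ \cite[\S3]{CI}. Moreover,
\[
W(E(\cdot,s))=\frac1h\Big(\frac{\sqrt D}2\Big)^s\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)}.
\]
By Burgess's bound $L(s,\chi_D)\ll|s|D^{1/5}$, these series also satisfy \eqref{eq:weyl}, after reducing $\eta$ if necessary.

Now expand $F$ spectrally. Its coefficient against an eigenfunction of eigenvalue $\lambda$ is $(1+\lambda)^{-B}$ times that of $(1+\Delta)^BF$. There are $d(q)$ cusps, and $\ll(qT)^{O(1)}$ cuspidal eigenvalues up to $T\ge2$. For $B$ large, the result follows from \eqref{eq:weyl}, Cauchy--Schwarz and Bessel's inequality.
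\end{proof}

\subsection{Comparison with a random model}
Proposition~\ref{prop:duke} does not treat $\mf l$ and $\overline{\mf l}$ simultaneously, so we first dispose of the classes for which this matters. Call $\mc W$ \emph{bad} if for some $\ell$ both $\mf l\Lambda_{\mc W}$ and $\overline{\mf l}\Lambda_{\mc W}$ meet $V(\Lambda_{\mc W})$.

\begin{lemma}\label{lem:bad}
The number of bad classes is $\ll hP^{O(1)}z_0^{-1/2}$.
\end{lemma}
\begin{proof}
Suppose that $v,v'\in V$ satisfy $\mf l\mid\mf n_v$ and $\overline{\mf l}\mid\mf n_{v'}$. Then $v\ne v'$, since $\mf n_v$ is primitive. The ideal $\mf n_v\overline{\mf n_{v'}}$ is generated by a real multiple $\gamma=\frac12(x+y\sqrt{-D})$ of $v\overline{v'}$. Here $\gamma\notin\RR$ and $|\gamma|\le8L\sqrt D$. So the integers $x,y$ satisfy
\[
|x|\le16L\sqrt D,\qquad0<|y|\le16L,\qquad\ell^2\mid x^2+Dy^2.
\]
Given $y$ and $\ell$, we have $\ell\nmid2Dy$, so $x$ lies in two classes modulo $\ell^2$. As $z^2\le\sqrt D$, summing over $y$ and $\ell$ leaves $\ll L^2\sqrt D/z_0$ possible pairs $(x,y)$. The class $\mc W$ is determined by the divisor $\mf n_v$ of $(\gamma)$, and there are at most $d(x^2+Dy^2)^2$ such divisors. Conclude by Cauchy--Schwarz and Lemmas~\ref{lem:divisor} and~\ref{lem:primes}.
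\end{proof}

Given a lattice $\Lambda$, form a random configuration as follows. Each $\Lambda_p$ is uniform among the $p+1$ sublattices of index $p$, each $\theta_v$ equals $1$ with probability $\rho$, and all these choices are independent. Let $M_\Lambda$ be the resulting random matrix \eqref{eq:M}.

\begin{proposition}\label{prop:model}
We have
\[
\frac1h\sum_{\mc W}\tr M_{\mc W}^k=\int\EE\tr M_\Lambda^k\,d\Lambda+O(1).
\]
\end{proposition}
\begin{proof}
Expand the trace using \eqref{eq:M}. We obtain a linear combination of at most $(2P)^k$ sums
\[
S=\sum_{\mathbf v\in V^k}w(\mathbf v)\prod_{i\in I}\theta_{v_i},\qquad w(\mathbf v)=\prod_{i=1}^k\omega_{v_i}\prod_{i\in I}\one_{v_i\in\Lambda_{p_i}\cap\Lambda_{p_{i+1}}},
\]
where $I\subset\{1,\dots,k\}$, $p_1,\dots,p_k\in\mc P$ and $p_{k+1}=p_1$. The coefficients are bounded by $1$ and do not depend on the configuration. Write $\langle\cdot\rangle$ for the average over $\mc W$. It suffices to show, for each such $S$, that
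\begin{equation}\label{eq:compare}
\langle S\rangle=\int\EE S\,d\Lambda+O(P^{-2k}).
\end{equation}
Note that $w\ge0$ and $\sum_{\mathbf v}w(\mathbf v)\le P^{2k}$. Let $j=j(\mathbf v)$ be the cardinality of the set $\mathbf v_I=\{v_i:i\in I\}$.

Let $e_s$ denote the $s$th elementary symmetric polynomial. For numbers $\xi_\ell\in[0,1]$, the Bonferroni inequalities give
\begin{equation}\label{eq:bonf}
\Big|\prod_\ell(1-\xi_\ell)-\sum_{0\le s<J}(-1)^se_s(\xi)\Big|\le e_J(\xi).
\end{equation}
For a class $\mc W$, take
\[
\xi_\ell=\one_{\mathbf v_I\text{ meets }\mf l\Lambda_{\mc W}}+\one_{\mathbf v_I\text{ meets }\overline{\mf l}\Lambda_{\mc W}},\qquad S_s=\sum_{\mathbf v}w(\mathbf v)e_s(\xi).
\]
If $\mc W$ is not bad, then $\xi_\ell\in\{0,1\}$ and $\prod_{i\in I}\theta_{v_i}=\prod_\ell(1-\xi_\ell)$. For every $\mc W$ we have $\sum_\ell\xi_\ell\le k\log D$, because $\Nm\mf n_{v_i}\le D$. Hence $\sum_{s\le J}e_s(\xi)\le P^J\le\exp(20k^3)$. Since $z_0^{1/2}=\exp(25k^3)$, Lemma~\ref{lem:bad} and \eqref{eq:bonf} give
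\begin{equation}\label{eq:truncated}
\langle S\rangle=\sum_{0\le s<J}(-1)^s\langle S_s\rangle+O\big(\langle S_J\rangle+P^{-2k}\big).
\end{equation}

For $s\le J$, expand $S_s$ into at most $(2z)^J$ sums of the form
\[
F=\sum_{\mathbf v}w(\mathbf v)\prod_{m=1}^s\one_{\mathbf v_I\text{ meets }\mf l_m\Lambda_{\mc W}},
\]
where $\mf l_1,\dots,\mf l_s$ lie above distinct primes $\ell$. Let $\mf q$ be the product of the $\mf l_m$ and the distinct $\mf p_i$. Its norm $q\le(2P)^kz^J$ is squarefree, because $\mc P$ contains only one ideal above each $p$. The same formula, with arbitrary sublattices of the relevant indices, defines a function on $Y_0(q)$ whose value at $\tau_{\mc W}$ is $F$. This function is smooth, and it has compact support by Lemma~\ref{lem:lattice}. For $v\in V$, the derivatives of $g\mapsto|gv|^2/L$ at the identity of $\mathrm{SL}_2(\RR)$ are $O(1)$ up to order $2B$. As $\Delta$ is given by the Casimir operator, it follows that
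\[
\sup|(1+\Delta)^BF|\ll k^{2B}\max_\Lambda(\#V)^k\ll P^{2k}.
\]

Apply Proposition~\ref{prop:duke} to each $F$. The total error is
\[
\ll(2z)^J\big((2P)^kz^J\big)^BP^{2k}D^{-\eta}\ll D^{-\eta/2}.
\]
A primitive vector lies in exactly one sublattice of index $\ell$. As $\ell>16L$, distinct elements of $V$ lie in distinct ones, by Lemma~\ref{lem:lattice}. So a uniformly random sublattice of index $\ell$ meets $\mathbf v_I$ with probability $j/(\ell+1)$. With $\xi'_\ell=2j/(\ell+1)$, we conclude that
\[
\langle S_s\rangle=\int\EE\sum_{\mathbf v}w(\mathbf v)e_s(\xi')\,d\Lambda+O(D^{-\eta/2}).
\]

Now $\sum_\ell\xi'_\ell\le2k\LL\le2k^2$, so $e_J(\xi')\le(2k^2)^J/J!\le\exp(-J)\le P^{-20k}$. Also
\[
\prod_\ell(1-\xi'_\ell)=\rho^j\big(1+O(k^2/z_0)\big).
\]
Substituting into \eqref{eq:truncated} and applying \eqref{eq:bonf} to $\xi'$, we find
\[
\langle S\rangle=\int\EE\sum_{\mathbf v}w(\mathbf v)\rho^{j(\mathbf v)}\,d\Lambda+O(P^{-2k}).
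\]
In the random configuration, $\prod_{i\in I}\theta_{v_i}$ is independent of $w(\mathbf v)$ and has mean $\rho^j$. This proves \eqref{eq:compare}.
\end{proof}

\section{Bounding (\ref{eq:key})}

Fix a lattice $\Lambda$ and consider the random configuration. All bounds in this section are uniform in $\Lambda$. Let $x_p\in\RR^V$ be the indicator of $V\cap\Lambda_p$. Each of its entries has mean $u_p$, and we put $y_p=x_p-\EE x_p$. Lemma~\ref{lem:lattice} gives
\begin{equation}\label{eq:lines}
\#(V\cap\Lambda_p)\ll H,\qquad x_p\cdot x_{p'}\in\{0,1\}\quad(p\ne p').
\end{equation}
Let $\Omega$ be the diagonal matrix with entries $\omega_v$, and let $g_p=\sum_v\omega_vy_p(v)$. Then
\[
M_\Lambda=M_1+\rho M_2+\rho M_3,
\]
where the three matrices have zero diagonal and, for $p\ne p'$,
\begin{align*}
M_1(p,p')&=\sum_v\omega_v(\theta_v-\rho)x_p(v)x_{p'}(v),\\
M_2(p,p')&=u_pg_{p'}+g_pu_{p'},\\
M_3(p,p')&=y_p\cdot\Omega y_{p'}.
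\end{align*}

\subsection{Degrees and covariances}
Put
\[
t_v=\sum_px_p(v),\qquad T=\max_vt_v,\qquad G=\max_p\sum_{p'\ne p}x_p\cdot x_{p'}.
\]
Each $t_v$ is a sum of independent indicators with total mean $\sum_pu_p\ll1/\LL$. Given $\Lambda_p$, the sum $\sum_{p'\ne p}x_p\cdot x_{p'}$ is by \eqref{eq:lines} also a sum of independent indicators, with total mean $\ll H/\LL$. Taking a maximum of at most $P^2$ random variables costs a factor $P^{2/k}\ll1$ in the $L^k$ norm. By \eqref{eq:scalar},
\begin{equation}\label{eq:TG}
\|T\|_k\ll\LL,\qquad\|G\|_k\ll H/\LL.
\end{equation}

\begin{lemma}\label{lem:cov}
Let $\sigma=(\log D)^{1/2}$. For every $f\in\RR^V$,
\[
\sum_{p\in\mc P}\EE(f\cdot y_p)^2\ll\sigma|f|^2.
\]
\end{lemma}
\begin{proof}
Write each $v\in V$ in coordinates $(a,b)$ with respect to a reduced basis of $\Lambda$, with $b\ge0$. Then $a,b$ are coprime and $|ab|\le|v|^2<P^2$. If $f$ is supported on the at most two vectors with $ab=0$, the sum is $\ll|f|^2\sum_pu_p\ll|f|^2$. By the triangle inequality, we may therefore assume that $f$ is supported on vectors with $ab\ne0$ and $a$ of a fixed sign.

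The sublattices of index $p$ correspond to the points $\lambda\in\mathbb P^1(\mathbb F_p)$. Let $f(\lambda)$ be the sum of $f(v)$ over those $v$ with $[a:b]=\lambda$. Then $\EE(f\cdot y_p)^2$ is the variance of $f(\lambda)$, so it is at most $u_p\sum_\lambda(f(\lambda)-c)^2$ for any $c$. Take $c$ to be the mean of $f(\lambda)$ over $\lambda\in\mathbb F_p^\times$. Then $c^2\ll|f|^2H/P$ by Cauchy--Schwarz, and
\[
\sum_{\lambda\in\mathbb F_p^\times}(f(\lambda)-c)^2=\frac1{p-1}\ \sideset{}{^*}\sum_{\psi\bmod p}\Big|\sum_vf(v)\psi(|a|)\overline\psi(b)\Big|^2.
\]
By Lemma~\ref{lem:young}, these terms contribute $\ll_\varepsilon P^\varepsilon|f|^2$ in total. This is acceptable with $\varepsilon=\delta/20$. For $\lambda\in\{0,\infty\}$, \eqref{eq:lines} gives $f(\lambda)^2\ll H\sum_{v:\,p\mid ab}f(v)^2$. Each $ab$ is divisible by at most one $p\in\mc P$, so these two values of $\lambda$ contribute $\ll|f|^2H/P$.
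\end{proof}

\subsection{Bounding $M_1$}
We have $M_1=\sum_v\omega_v(\theta_v-\rho)E_v$, where $E_v$ is the adjacency matrix of the complete graph on the $t_v$ primes $p$ with $v\in\Lambda_p$. Thus $\|E_v\|\le T$, and $E_v^2$ is dominated, as a quadratic form, by the diagonal matrix with entries $(t_v-1)^2x_p(v)$. Since
\[
\sum_v(t_v-1)x_p(v)=\sum_{p'\ne p}x_p\cdot x_{p'}\le G,
\]
we get $\|\sum_vE_v^2\|\le TG$. Apply Lemma~\ref{lem:rosenthal} conditionally on the $\Lambda_p$, and then use Cauchy--Schwarz, \eqref{eq:TG} and \eqref{eq:rho}. This gives
\begin{equation}\label{eq:M1}
\|M_1\|_k\ll(k\rho)^{1/2}\|T\|_k^{1/2}\|G\|_k^{1/2}+k\|T\|_k\ll(\LL\rho H)^{1/2}.
\end{equation}

\subsection{Bounding $M_2$}
The operator norm is at most the Hilbert--Schmidt norm, so $\|M_2\|\le2|u||g|\le2P^{-1/2}|g|$. The variables $g_p^2$ are independent. Each is $\ll H^2$ by \eqref{eq:lines}, and their total mean is $\ll\sigma L$ by Lemma~\ref{lem:cov}. By \eqref{eq:scalar},
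\begin{equation}\label{eq:M2}
\|M_2\|_k\ll P^{-1/2}(\sigma L+kH^2)^{1/2}\ll(\sigma H)^{1/2}.
\end{equation}

\subsection{Bounding $M_3$}
We use the usual decoupling by a random partition. For $\mc Q\subset\mc P$, let $M_{\mc Q}$ be obtained from $M_3$ by keeping only the entries with exactly one index in $\mc Q$. The average of $M_{\mc Q}$ over all subsets $\mc Q$ is $\frac12M_3$, so it suffices to bound each $\|M_{\mc Q}\|_k$.

Fix $\mc Q$, and let $\EE'$ denote expectation conditional on the $\Lambda_{p'}$ with $p'\notin\mc Q$. Let $Z$ be the $V\times\mc P$ matrix whose column $p'$ is $y_{p'}$ if $p'\notin\mc Q$, and zero otherwise. With $\mathbf e_p$ the standard basis vectors, we have
\[
M_{\mc Q}=\sum_{p\in\mc Q}Y_p,\qquad Y_p=\mathbf e_pR_p^{\mathsf T}+R_p\mathbf e_p^{\mathsf T},\qquad R_p=Z^{\mathsf T}\Omega y_p.
\]
Conditionally, the $Y_p$ are independent and have mean zero. Since $R_p$ is orthogonal to $\mathbf e_p$,
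\[
\|Y_p\|=|R_p|,\qquad Y_p^2=|R_p|^2\mathbf e_p\mathbf e_p^{\mathsf T}+R_pR_p^{\mathsf T}.
\]
By \eqref{eq:lines}, $|y_p\cdot\Omega y_{p'}|\le x_p\cdot x_{p'}+O(H/P)$. Hence $|R_p|^2\ll G+H^2/P\le G+1$.

The matrix with columns $x_p$ has row sums at most $T$ and column sums $\ll H$, so its norm is $\ll(TH)^{1/2}$ by Schur's test. Its expectation has norm $|u|(\#V)^{1/2}\ll H^{1/2}$. Thus $\|Z\|^2\ll(T+1)H$. For a unit vector $c\in\RR^{\mc P}$, Lemma~\ref{lem:cov} with $f=\Omega Zc$ gives
\[
\sum_{p\in\mc Q}\EE'(c\cdot R_p)^2\ll\sigma\|Z\|^2.
\]
Altogether,
\[
\Big\|\sum_{p\in\mc Q}\EE'Y_p^2\Big\|\ll\EE'(G+1)+\sigma\|Z\|^2.
\]
By \eqref{eq:TG}, the right-hand side has $L^k$ norm $\ll\sigma\LL H$. Applying Lemma~\ref{lem:rosenthal} conditionally, taking $L^k$ norms and averaging over $\mc Q$, we obtain
\begin{equation}\label{eq:M3}
\|M_3\|_k\ll(k\sigma\LL H)^{1/2}+kH^{1/2}\ll\LL(\sigma H)^{1/2}.
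\end{equation}

\subsection{Collecting bounds}
By \eqref{eq:rho}, $\rho\sigma\LL^2\ll1$. So \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:M3} give $\|M_\Lambda\|_k\ll(\LL\rho H)^{1/2}$, uniformly in $\Lambda$. As $k$ is even, a real symmetric $n\times n$ matrix $M$ satisfies $\|M\|^k\le\tr M^k\le n\|M\|^k$. Proposition~\ref{prop:model} now yields
\[
\frac1h\sum_{\mc W}\|M_{\mc W}\|^k\le n\sup_\Lambda\|M_\Lambda\|_k^k+O(1).
\]
Since $n^{1/k}\ll1$ and $\LL\rho H\gg1$, taking $k$th roots proves \eqref{eq:key}. This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\end{document}
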